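\documentclass[oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}_p}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\BCact}{\mathrm{BCact}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
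\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Cacti and homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dotsenko and Griffin attached to each pointed space $Y$ the topological operad of based $Y$-cacti, and proved that its homology over a field is a Koszul operad built from the coalgebra $H_*(Y)$. We determine the operad of chains. For connected spaces of finite type and any commutative ring of coefficients, two such chain operads are quasi-isomorphic if and only if the $E_\infty$ cochain algebras of the two spaces are. Over the integers, the chain operad is therefore a complete invariant of connected nilpotent homotopy types of finite type. We also show that the operad is formal in characteristic zero exactly when $Y$ is, and in characteristic $p$ exactly when the mod $p$ homology of $Y$ is concentrated in degree zero.
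\end{abstract}
\maketitle

\section{Introduction}

The operad of little $2$-discs is the standard example of a topological operad that can be studied through its homology. That homology is the Koszul operad of Gerstenhaber algebras. In characteristic zero, the formality theorem of Tamarkin and Kontsevich \cite{Ta,Ko} says that nothing is lost in passing to it from the operad of chains. In positive characteristic formality fails \cite{CH,Salv}.

In \cite{DG}, Dotsenko and Griffin constructed a family of operads with similar features. To a pointed space $Y$ they attached the operad $\BCact_Y$ of based $Y$-cacti, a variant of the spaces used by Griffin \cite{Gr} to study automorphisms of free products. Their main results are that, over a field, the homology of $\BCact_Y$ is an explicit operad $\BCact_{H_*(Y)}$, and that this operad is Koszul. This does not decide whether the chain operad is equivalent to its homology, nor what it depends on when it is not. We know of no earlier work on these two questions, and we answer both.

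Let $\kk$ be any commutative ring. We first lift the computation of \cite{DG} to the chain level (Theorem~\ref{thm:chains}). Our main result, Theorem~\ref{thm:main}, says that for connected pointed spaces of finite type
\[
C_*(\BCact_Y;\kk)\simeq C_*(\BCact_Z;\kk)
\quad\Longleftrightarrow\quad
C^*(Y;\kk)\simeq C^*(Z;\kk),
\]
as dg operads on the left and as $E_\infty$-algebras on the right. There is no assumption on fundamental groups, and disconnected spaces need only a condition on the base component. The diagonal maps of the spaces $\BCact_Y(n)$ are not part of the structure on the left. By Mandell's theorem \cite{Ma06}, it follows that the integral chain operad determines a nilpotent space of finite type. We also find exactly when the isomorphism of \cite{DG} lifts to chains (Theorem~\ref{thm:formal}): in characteristic zero when $Y$ is formal, and in characteristic $p$ when $H_n(Y;\FF)=0$ for all $n>0$.

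An equivalence of operads only yields maps that are associative, and compatible with the operad $\Perm$ rather than with $\Com$. Most of the work consists in restoring commutativity, and here we use several earlier ideas. Building an operad of trees from a twisted algebra is due to M\'endez \cite{Me}; Dotsenko and Foissy \cite{DF} showed that this is left adjoint to the derivative, and our operad $\calB(M)$ is a quotient of theirs. Rationally, we use the Poincar\'e--Birkhoff--Witt argument by which Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW}, extending Saleh \cite{Sa}, proved that associatively quasi-isomorphic commutative dg algebras are quasi-isomorphic. We need it in a form that is natural in the coefficients. The use of $p$-finite spaces comes from $p$-adic homotopy theory \cite{Ma01,DAG}, and the gluing along the arithmetic square follows the pattern of \cite{Ma06}.

Section~\ref{sec:background} collects conventions and quoted results. In Section~\ref{sec:chains} we build the chain operad from a twisted algebra of corollas, and in Section~\ref{sec:recover} we recover that algebra from the operad. Section~\ref{sec:cochains} relates corollas to cochains, and Section~\ref{sec:comm} turns associative maps into commutative ones. The main theorems are deduced in Section~\ref{sec:main}.

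\section{Collections, cacti, cochains}\label{sec:background}

Complexes of $\kk$-modules are graded homologically, and Koszul signs are suppressed. We call a complex \emph{projective} if it is non-negatively graded with projective terms. Tensor products preserve quasi-isomorphisms between such complexes.

\subsection{Collections and operads}
A collection assigns a complex to each finite set, functorially in bijections. We use the products
\[
(M\otimes N)(S)=\bigoplus_{S=S'\sqcup S''}M(S')\otimes N(S''),\qquad
(M\circ N)(S)=\bigoplus_{\Pi}M(\Pi)\otimes\bigotimes_{T\in\Pi}N(T),
\]
where $\Pi$ runs over partitions of $S$. The second is used only when $N(\emptyset)=0$, and its unit is $\calI$. The functor $-\circ N$ is monoidal for $\otimes$.

Operads have no operations of arity $0$. They form a model category with quasi-isomorphisms as weak equivalences and surjections as fibrations \cite{Hi97}. We write $P\simeq P'$ for weak equivalence, and call $P$ \emph{formal} if $P\simeq H_*(P)$. Cofibrant resolutions of non-negatively graded objects are always built from cells of non-negative degree, so they are projective.

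For an operad $Q$, a right module $M$ and a left module $X$ with $X(\emptyset)=0$, let $\mathrm{Bar}(M,Q,X)$ be the two-sided bar construction. It is lax monoidal in $M$. On projective objects it preserves quasi-isomorphisms in each variable, because the formula for $\circ$ involves no coinvariants. If moreover $X$ is free as a graded module, the augmentation to $M\circ_QX$ is a quasi-isomorphism.

A \emph{$Q$-twisted algebra} is a unital associative algebra for $\otimes$ in right $Q$-modules. The derivative $\partial Q(S)=Q(\{0\}\sqcup S)$ is an example, with product $uv=v\circ_0u$.

The module $\Perm(S)$ has one basis element for each choice of a \emph{root} in $S$. The operad $\Perm$ is generated by a product $\mu(u,v)=uv$, with root $u$, subject to $(uv)w=u(vw)=u(wv)$. Forgetting the root gives a map $\Perm\to\Com$.

\subsection{Based cacti}
Let $(X,\bullet)$ be a pointed set. An element of $\BCact_X(S)$ is a rooted tree on $S$ with edges labelled by $X$, up to the following move. If an edge $i\to j$ is labelled by $\bullet$ and $i$ is not the root, then $j$ may be reattached to the parent of $i$, with the label of the edge entering $i$. Composition identifies the root of one tree with a vertex of another.

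Write $u\cdot_cv$ for the tree with root $u$ and one edge labelled $c$. Let $C=\kk[X]$ be the coalgebra in which points are group-like, with coaugmentation $1=\bullet$. By \cite[Theorem~3.2, Corollary~6.7]{DG}, the operad $\kk[\BCact_X]$ is generated by the operations $\cdot_c$, $c\in C$, with relations
\begin{equation}\label{eq:rel}
(u\cdot_cv)\cdot_{c'}w=(u\cdot_{c'}w)\cdot_cv,\qquad
u\cdot_c(v\cdot_1w)=\sum(u\cdot_{c_{(1)}}v)\cdot_{c_{(2)}}w.
\end{equation}
Over a field, the same relations present the operad $\BCact_C$ of any coaugmented cocommutative dg coalgebra $C$ \cite[Proposition~6.8]{DG}.

Spaces are simplicial sets, $\BCact_Y$ is formed degreewise, and $C_*$ denotes normalised chains. This covers the topological operads of CW complexes, since $\BCact$ commutes with realisation and preserves pointed homotopies. A space has \emph{finite type} if it is weakly equivalent to a CW complex with finite skeleta.

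\subsection{Cochains}
Let $\Mod_\kk$ be the derived $\infty$-category of $\kk$. For $E_1$- and $E_\infty$-algebras in it we follow \cite{HA}, and all constructions with them are derived. We write $\Lambda^Y$ for the cochains of $Y$ with coefficients in $\Lambda$. If $Y$ has finite type and $\Lambda$ is bounded, then $\Lambda^Y=\ZZ^Y\otimes\Lambda$.

For an $E_\infty$-algebra $B$, let $Y\odot B$ be the colimit in $E_\infty$-algebras of the constant $Y$-shaped diagram at $B$. An $E_1$-map $\chi\colon Y\odot B\to\Lambda$ gives an $E_1$-map
\[
\chi^\sharp\colon B\to(Y\odot B)^Y\to\Lambda^Y.
\]
As a linear map, $\chi^\sharp$ is adjoint to the restriction of $\chi$ along the canonical map $C_*(Y)\otimes B\to Y\odot B$. If $\chi$ is an $E_\infty$-map, then $\chi^\sharp$ is its adjoint $E_\infty$-map.

A space is \emph{$p$-finite} if it has finitely many components, each with finitely many non-trivial homotopy groups, all of them finite $p$-groups. We quote the following results.
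\begin{enumerate}
\item[(A)] Lax monoidal functors from a small monoidal category to complexes are the algebras over a planar coloured operad. They form a model category, with objectwise quasi-isomorphisms and surjections as weak equivalences and fibrations, which presents the $\infty$-category of lax monoidal functors to $\Mod_\kk$ \cite{Hi15}.
\item[(B)] A space $Z$ of finite type maps to a tower of $p$-finite spaces $X_s$ with $\colim\FF^{X_s}\simeq\FF^Z$. One takes Postnikov sections of the Bousfield--Kan towers of the components \cite[III.6]{BK}.
\item[(C)] The functor $X\mapsto\FF^X$ takes homotopy pullbacks of $p$-finite spaces to pushouts \cite{Dw,DAG}. By induction on cells, $Y\odot\FF^X\simeq\FF^{\Map(Y,X)}$ for $Y$ a finite complex and $X$ a $p$-finite space.
\item[(D)] For an $E_\infty$-algebra $\Lambda$, an $E_1$-map $\chi\colon A\to\Lambda$ is the same as an $A\otimes\Lambda$-module structure $\Lambda_\chi$ on the $\Lambda$-module $\Lambda$. If $A$ is $E_\infty$, the modules over a localisation of $A$ form the full subcategory of $A$-modules on which the inverted elements act invertibly \cite[\S\S4.7.1, 7.2.3]{HA}.
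\end{enumerate}

\begin{lemma}\label{lem:unique}
Let $F$ be $\ZZ$ or $\FF$. Let $A$ be an $E_1$-algebra over $F$ such that the cofibre $\bar A$ of its unit is equivalent to a complex of free modules in negative degrees. Let $\Lambda$ be a connective $E_\infty$-algebra over $F$. For any $E_1$-maps $\chi,\psi\colon A\to\Lambda$, the complex $\Hom_{A\otimes\Lambda}(\Lambda_\chi,\Lambda_\psi)$ is connective and contains a class lifting $\id_\Lambda$. In particular $\chi\simeq\psi$.
\end{lemma}

\begin{proof}
The bar resolution presents this complex as the limit of a tower with bottom term $\Lambda$ and $n$-th fibre $\Hom_F(\bar A^{\otimes n},\Lambda)[-n]$. These fibres are connective. So all terms of the tower are connective and all its maps are onto on $\pi_0$. The Milnor sequence gives the first assertion, and (D) gives the second.
\end{proof}

\section{The chain operad of cacti}\label{sec:chains}

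\subsection{Corolla algebras}
Let $\calU\subset\partial\Perm$ be the $\Perm$-twisted algebra spanned by the operations $\eta_S$ with root $0$.

\begin{definition}
A \emph{corolla algebra} is a $\Perm$-twisted algebra $M$ with $M(\emptyset)=\kk$ and a morphism $\eta\colon\calU\to M$. It is \emph{good} if it is non-negatively graded and has a graded subcollection $\bar M$, with projective terms, for which the product $\bar M\otimes\calU\to M$ is bijective.

We let $\calB(M)$ be the initial operad $P$ with a map $\Perm\to P$ and a map of $\Perm$-twisted algebras $M\to\partial P$ that extends $\calU\to\partial\Perm\to\partial P$.
\end{definition}

The operad $\calB(M)$ is defined by generators and relations. We call the input $0$ of a generator its root. The relations respect roots, so $\calB(M)(S)$ is graded by the root $r\in S$.

A non-negatively graded coaugmented cocommutative dg coalgebra $C=\kk1\oplus\bar C$ gives a corolla algebra $M_C(S)=C^{\otimes S}$, on which $\Perm$ acts by iterated coproducts. Here $\bar M_C(S)=\bar C^{\otimes S}$. As a twisted algebra, $M_C$ is free commutative on $C$. Compatibility with $\Perm$ can be checked on these generators and on $\mu$. Hence $\calB(M_C)$ is presented by \eqref{eq:rel}, and it equals $\BCact_C$.

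A pointed space gives a corolla algebra $M_Y(S)=C_*(Y^S)$, with the shuffle product. It is the normalised complex of the simplicial object $q\mapsto M_{\kk[Y_q]}$, and we obtain $\bar M_Y$ in the same way from $\bar M_{\kk[Y_q]}$.

We call the algebras $M_Y$, and over a field also the algebras $M_C$, \emph{standard}. A standard algebra $M$ is good, and $\bar M$ is a subcomplex. The action of $\Perm$ factors through $\Com$, there is a counit morphism $M\to\calU$, and the products $M(S)\otimes M(T)\to M(S\sqcup T)$ are quasi-isomorphisms.

\subsection{The structure of $\calB(M)$}
Put $P=\calB(M)$ and $E=M\circ_{\Perm}P$. We write $[m;(x_s)]$ for the class of $m\otimes\bigotimes_sx_s$ in such a relative product. The twisted algebra $E$ maps to $\partial P$, so it acts on $P$ from the right. The next proof is modelled on Lambek's fixed point lemma \cite{La}.

\begin{proposition}\label{prop:fixed}
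The action map $\gamma\colon\calI\otimes E\to P$ is an isomorphism.
\end{proposition}

\begin{proof}
By the universal property, a left $P$-module is a left $\Perm$-module $V$ with a right action of $M\circ_{\Perm}V$ in which $\calU\circ_{\Perm}V$ acts by $\Perm$-products. On the free right $E$-module $V=\calI\otimes E$, define
\[
m(v;(v_s))=v\cdot[m;(\gamma v_s)],\qquad vw=v\cdot[\eta_{\{1\}};\gamma w].
\]
Since $\gamma$ is $E$-linear, it commutes with these operations. Both $(vw)w'$ and $v(ww')$ equal $v\cdot[\eta_{\{1,2\}};\gamma w,\gamma w']$, which is symmetric in $w,w'$. So $V$ is a left $\Perm$-module, and the first formula restricts the action of $E$ along $M\circ_{\Perm}V\to E$. Thus $V$ is a left $P$-module and $\gamma$ is a module map.

As $P$ is the free left $P$-module on $\calI$, there is a module map $\sigma\colon P\to V$ with $\sigma(\id)=\id\otimes1$, and $\gamma\sigma=\id$. It is $E$-linear, because
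\[
\sigma(x\cdot[m;(x_s)])=\sigma x\cdot[m;(\gamma\sigma x_s)]=\sigma x\cdot[m;(x_s)].
\]
Hence $\sigma\gamma$ is an $E$-linear map that fixes the generator of $V$, and $\sigma\gamma=\id$.
\end{proof}

For good $M$, define a graded collection $N$ recursively by $N=\calI\otimes(\bar M\circ N)$. It consists of rooted trees in which each vertex is decorated by $\bar M$ of its set of children. Composition maps it to $P$.

\begin{proposition}\label{prop:free}
If $M$ is good, then $\Perm\circ N\to\calB(M)$ is an isomorphism of graded left $\Perm$-modules. A quasi-isomorphism $M\to M'$ of good corolla algebras induces a quasi-isomorphism $\calB(M)\to\calB(M')$.
\end{proposition}

\begin{proof}
Suppose that the first assertion holds in arities below $n$. In those arities $E=M\circ N=(\bar M\circ N)\otimes(\calU\circ N)$. By Proposition~\ref{prop:fixed}, in arity $n$ we get
\[
P=\calI\otimes(\bar M\circ N)\otimes(\calU\circ N)=N\otimes(\calU\circ N)=\Perm\circ N.
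\]
This proves the first assertion. In particular $P$ is projective, and $E$ is computed by $\mathrm{Bar}(M,\Perm,P)$. So if $P\to P'=\calB(M')$ is a quasi-isomorphism in arities below $n$, then so is $E\to E'$. By Proposition~\ref{prop:fixed}, $P\to P'$ is then a quasi-isomorphism in arity $n$.
\end{proof}

\begin{theorem}\label{thm:chains}
For every pointed space $Y$ and every commutative ring $\kk$, there is a natural quasi-isomorphism of operads $\calB(M_Y)\to C_*(\BCact_Y;\kk)$.
\end{theorem}

\begin{proof}
The target is the normalised complex of the simplicial operad $q\mapsto\calB(M_{\kk[Y_q]})$, and the universal property gives the map. Proposition~\ref{prop:free} decomposes both sides into direct sums of complexes, indexed by rooted forests with a distinguished tree. On each summand, the map is the shuffle map from a tensor product of normalised complexes to the normalised complex of the tensor product. The Eilenberg--Zilber theorem finishes the proof.
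\end{proof}

\begin{remark}
Over a field, the K\"unneth formula applied to this decomposition gives $H_*(\BCact_Y)=\calB(M_{H_*(Y)})=\BCact_{H_*(Y)}$, which is \cite[Theorem~4.3]{DG}.
\end{remark}

\section{Recovering the corollas}\label{sec:recover}

We first check that the $\Perm$-product is intrinsic to the operad.

\begin{lemma}\label{lem:perm}
Let $M$ be standard. Suppose that $x\in H_0\calB(M)(2)$ satisfies the relations of $\Perm$, and that some linear form takes the value $1$ on $x$. Then $x=\alpha\mu$ with $\alpha\in\kk^\times$.
\end{lemma}

\begin{proof}
The universal property gives $H_0\calB(M)=\calB(M_C)$ with $C=H_0M(1)$. Write $x(u,v)=u\cdot_av+v\cdot_bu$, where $a=\alpha1+\bar a$ and $b=\beta1+\bar b$. By Proposition~\ref{prop:free}, $\calB(M_C)(3)$ is the direct sum of the corollas and of one copy of $C\otimes\bar C$ for each chain $i\to j\to l$. The associator of $x$ has components
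\[
a\otimes\bar a,\qquad a\otimes\bar b,\qquad b\otimes\bar a,\qquad b\otimes\bar b,
\]
up to sign, on the distinct chains $123$, $132$, $312$, $321$. These all vanish. Applying the linear form to the first factors gives $\bar a=\bar b=0$.

So $x=\alpha\mu+\beta\mu^{\op}$ lies in $\Perm$. Associativity gives $\alpha\beta=0$, and the other relation gives $\beta^2=\alpha\beta$. Since $\alpha$ and $\beta$ generate the unit ideal, $\alpha$ is a unit and $\beta=0$.
\end{proof}

Let $M$ be standard and $P=\calB(M)$. The counit gives an operad map
\[
\varepsilon\colon P\to\calB(\calU)=\Perm\to\Com.
\]
By Proposition~\ref{prop:fixed}, $E$ is the part of $\partial P$ with root $0$. The other roots span an ideal, which is also a right submodule. Project to $E$, and then send $[m;(x_s)]$ to the result of letting the $\varepsilon x_s$ act on $m$. This defines a retraction
\[
\tau\colon\partial P\to M
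\]
of $P$-twisted algebras, where $P$ acts on $M$ through $\varepsilon$.

\begin{proposition}\label{prop:recover}
Let $M$ and $M'$ be standard, with $\calB(M)\simeq\calB(M')$. Then $M$ and $M'$ are joined by a zigzag of quasi-isomorphisms of $\Perm$-twisted algebras. The induced isomorphism $H_0M(1)\to H_0M'(1)$ preserves the counit and the class $\eta_{\{1\}}$.
\end{proposition}

\begin{proof}
Put $P=\calB(M)$ and $P'=\calB(M')$. Choose a cofibrant resolution $Q\to\Perm$. Factor $Q\to P$ as a cofibration $Q\to\tilde P$ followed by a surjective quasi-isomorphism. By hypothesis there is a quasi-isomorphism $\theta\colon\tilde P\to P'$.

By Lemma~\ref{lem:perm}, the resulting isomorphism $H_*P\cong H_*P'$ sends $\mu$ to $\alpha\mu$. Multiplying $\theta$ by $\alpha^{1-n}$ in arity $n$, we may assume that $\alpha=1$. Then $Q\to P'\to\Com$ equals $Q\to\Perm\to\Com$, because both factor through $H_0Q=\Perm$ and they agree on $\mu$.

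Form the $Q$-twisted algebra $M''=M\times_{\partial P}\partial\tilde P$. It is projective, and $M''\to M$ is a quasi-isomorphism. The preceding paragraph shows that $\tau\theta\colon M''\to M'$ is a map of $Q$-twisted algebras. We claim that it is a quasi-isomorphism.

The complex $P(\{0,1\})$ is the sum of two copies of $M(1)$, with roots $0$ and $1$. The map $x\mapsto x\circ_1(\mu-\mu^{\op})$ vanishes on the first copy, since $\Perm$ acts on $M$ through $\Com$. For $m$ in the second copy, the component of the result with root $1$ is $\eta_{\{2\}}m$. This component determines the homology class of $m$, as the counit in the variable $2$ shows. So the homology of the first copy is exactly the kernel of this map on $H_*P(\{0,1\})$. The same holds for $P'$, and the isomorphism $H_*P\cong H_*P'$ preserves $\mu$. This proves the claim in arity $1$. It follows in all arities, because the products $M''(1)^{\otimes n}\to M''(n)$ and $M'(1)^{\otimes n}\to M'(n)$ are quasi-isomorphisms.

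Now put $J=\mathrm{Bar}(-,Q,\Perm)$. Comparison with $\mathrm{Bar}(-,Q,Q)$ shows that
\[
M\leftarrow JM\leftarrow JM''\to JM'\to M'
\]
is a zigzag of quasi-isomorphisms of $\Perm$-twisted algebras. It preserves the class $\eta_{\{1\}}=\mu$. The coproduct of $H_0M(1)$ is the action of $\mu$ followed by the inverse of the product. So we have an isomorphism of coalgebras, and it must preserve counits.
\end{proof}

\section{Corollas and cochains}\label{sec:cochains}

\subsection{An adjunction}
Let $\calP$ be the category of finite sets and surjections equipped with a section. It is symmetric monoidal under disjoint union. Right $\Perm$-modules are functors on $\calP^{\op}$, and $\Perm$-twisted algebras are the lax monoidal ones. They give associative algebras in the $\infty$-category $\calD=\mathrm{Fun}(\calP^{\op},\Mod_\kk)$ under Day convolution. A morphism to $T\sqcup T'$ splits uniquely as a disjoint union, so this convolution is the tensor product of collections.

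An $E_\infty$-algebra $B$ gives a symmetric monoidal functor $S\mapsto B^{\otimes S}$ on finite sets, and hence on $\calP$. Let $L_B\colon\calD\to\Mod_\kk$ be its linear colimit-preserving extension, which is symmetric monoidal. The right adjoint is given by $G_B(V)(S)=\Hom(B^{\otimes S},V)$, and the adjunction passes to associative algebras.

Let $M$ be $M_Y$ with $Y$ of finite type, or $M_C$ with $C$ of finite dimension in each degree. We say that $M$ has \emph{finite type}, with \emph{cochain algebra} $B=\kk^Y$ or $B=C^\vee$. By the K\"unneth formula and biduality, evaluation gives an equivalence of algebras $M\simeq G_B(\kk)$. Under it, $\eta$ is induced by the augmentation of $B$.

\begin{lemma}\label{lem:loday}
For any $E_\infty$-algebra $B$ and any space $Y$, the algebra $Y\odot B$ is the localisation of $L_B(M_Y)$ at the images $e_y$ of the classes $y\otimes1\in M_Y(1)\otimes B$, $y\in\pi_0Y$. The composite $C_*(Y)\otimes B\to L_B(M_Y)\to Y\odot B$ is the canonical map.
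\end{lemma}

\begin{proof}
Put $\tilde B=L_B(\calU)=\colim_{S\in\calP}B^{\otimes S}$. Forgetting sections gives an $E_\infty$-map $\beta$ from $\tilde B$ to the colimit of $B^{\otimes S}$ over all finite sets and maps, which is $B$. A one-element set gives a linear map $\iota\colon B\to\tilde B$ with $\beta\iota=\id$. Put $e=\iota(1)$.

Multiplication by $e$ is induced by the functor $S\mapsto\{0\}\sqcup S$ and the unit of $B$. The surjections $\{0\}\sqcup S\to\{0\}$, with section $0\mapsto0$, are natural in $S\in\calP$. Hence multiplication by $e$ is homotopic to $\iota\beta$, and $\beta$ identifies $\tilde B[e^{-1}]$ with $B$.

The functor $Y\mapsto M_Y$, from spaces to commutative algebras in $\calD$, preserves sifted colimits. It also preserves finite coproducts, as $M_{Y\sqcup Y'}\simeq M_Y\otimes M_{Y'}$. Therefore $L_B(M_Y)=Y\odot\tilde B$. By the universal properties, $Y\odot(\tilde B[e^{-1}])$ is obtained from it by inverting the $e_y$. The last assertion follows from $\beta\iota=\id$ by naturality in $Y$.
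\end{proof}

\subsection{From operads to cochains and back}
We call a map of augmented cochain algebras \emph{based} if it commutes with the augmentations on $H^0$. For connected spaces this is automatic.

\begin{proposition}\label{prop:bridge}
Let $Y$ be a pointed space of finite type, and let $M'$ be a standard algebra of finite type with cochain algebra $B$.
\begin{enumerate}
\item[(a)] If there is a based $E_\infty$-equivalence $f\colon B\to\kk^Y$, then $\calB(M_Y)\simeq\calB(M')$.
\item[(b)] If $\calB(M_Y)\simeq\calB(M')$, then there is an $E_1$-map $\chi\colon Y\odot B\to\kk$ such that $\chi^\sharp$ is a based equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The map $f$ induces an equivalence $M_Y\to M'$ of algebras in $\calD$. We show that it commutes with $\eta$ up to homotopy. The map $\calU\to G_B(\kk)$ induced by an augmentation $\epsilon$ is adjoint to $\epsilon\beta\colon\tilde B\to\kk$. As a map of associative algebras, it therefore depends only on the $E_1$-homotopy class of $\epsilon$. The two augmentations in question, transported to $\kk^Y$, agree on $H^0$. So both factor through the cochains of the base component $Y_0$. They are $E_1$-homotopic by Lemma~\ref{lem:unique} applied to $A=\ZZ^{Y_0}$.

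We now work in the model category (A). Choose a cofibrant resolution $\tilde\calU\to\calU$, and factor $\tilde\calU\to M_Y$ as a cofibration $\tilde\calU\to\tilde M$ followed by a quasi-isomorphism. In both steps we use cells of positive arity and non-negative degree. Our equivalence is represented by a quasi-isomorphism $\tilde M\to M'$. Its restriction to $\tilde\calU$ is homotopic to $\tilde\calU\to\calU\to M'$, and by homotopy extension we may assume that the two are equal. The pushout $M''=\calU\sqcup_{\tilde\calU}\tilde M$ then maps to both $M_Y$ and $M'$ under $\calU$.

When a free module $V$ of cells is attached to an algebra $A$, the filtration by the number of new cells has quotients $A\otimes(V\otimes A)^{\otimes j}$. By induction on the stages of attachment, $\tilde M\to M''$ is a quasi-isomorphism. If $V$ now denotes all the cells, then $M''=\bigoplus_j(\calU\otimes V)^{\otimes j}\otimes\calU$ as a graded collection, so $M''$ is good. Proposition~\ref{prop:free} applied to $M_Y\leftarrow M''\to M'$ proves (a).

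(b) Proposition~\ref{prop:recover} gives an equivalence of associative algebras $\phi\colon M_Y\to G_B(\kk)$. Its adjoint is an $E_1$-map $L_B(M_Y)\to\kk$. This map sends each $e_y$ to $1$, because $\phi$ preserves counits. By Lemma~\ref{lem:loday} and (D), it factors through an $E_1$-map $\chi\colon Y\odot B\to\kk$. As a linear map, $\chi^\sharp$ is the dual of $\phi$ in arity $1$, so it is an equivalence. It is based because $\phi$ preserves $\eta_{\{1\}}$.
\end{proof}

\section{From associative to commutative maps}\label{sec:comm}

\subsection{Rational coefficients}
Let $A,A'$ be $E_\infty$-algebras over $\QQ$ whose cohomology is non-negatively graded and finite-dimensional in each degree. Let $K$ be an $E_\infty$-algebra over $\QQ$ with homotopy in degrees $0$ and $1$ only. For $n=1,\infty$, let $\Iso_n(K)$ be the set of homotopy classes of $E_n$-maps $A\to A'\otimes K$ whose $K$-linear extension is an equivalence. The following is a natural form of the argument of \cite{CPRW}.

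\begin{proposition}\label{prop:rational}
Let $K\to K'$ be a map of such coefficient algebras. For both $K$ and $K'$, the forgetful map $\Iso_\infty\to\Iso_1$ has a retraction $\rho$ that preserves underlying linear maps. The two retractions commute with base change along $K\to K'$.
\end{proposition}

\begin{proof}
We may ignore units. Indeed, a non-unital map out of $A$ is a unital map out of $\QQ\times A$, and it factors through the localisation $A$ exactly when it preserves the unit in homology, as every equivalence does.

Represent $K\to K'$ by a map of commutative dg algebras concentrated in degrees $0$ and $1$. After localising, we may assume that every element of $K_0$ that is invertible in $H_0K$ is invertible. Let $K^I$ be the localisation of $K[t,dt]$ at the elements of $K_0[t]$ whose image in $(H_0K)[t]$ is a constant unit. These act invertibly on $(H_*K)[t]$. Filtering by $dt$ shows that $K\to K^I$ is a quasi-isomorphism, so $K^I$ is a path object for $K$. We do the same for $K'$.

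Let $H,H'$ be minimal $C_\infty$-models of $A,A'$. Homotopy classes of $E_1$-maps are the $A_\infty$-morphisms $H\to H'\otimes K$, modulo homotopies given by $A_\infty$-morphisms $H\to H'\otimes K^I$. The same holds for $E_\infty$-maps and $C_\infty$-morphisms; see \cite{Hi97} and \cite[Chapters~10--11]{LV}. Let $D$ be $K$ or $K^I$. A morphism $H\to H'\otimes D$ that represents an equivalence has invertible linear part. For modulo the nilpotent ideal generated by $K_1$ and $dt$, that part is given in each degree by a square matrix whose determinant has been inverted. It therefore suffices to construct, naturally in $D$, a retraction from $A_\infty$-morphisms with invertible linear part to $C_\infty$-morphisms with the same linear part.

Let $W$ be the desuspended dual of $H$. Put $T=\prod_{n\ge1}W^{\otimes n}\otimes D$, and let $L\subset T$ be the complete free Lie algebra on $W$ over $D$. The $C_\infty$-structure gives a differential $b\in d_D+\mathfrak h$ on $T$, where $\mathfrak h$ consists of the continuous $D$-linear derivations sending $W$ into $L$. Use primes for the same objects for $H'$. An $A_\infty$-morphism is a continuous map of dg $D$-algebras $f\colon T'\to T$. It is a $C_\infty$-morphism exactly when $f(W')\subset L$.

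By the Poincar\'e--Birkhoff--Witt theorem, $T=L\oplus N$, where $N$ is the closed span of the symmetrised products of at least two elements of $L$. This splitting is homogeneous for word length. The space $N$ is stable under $\mathfrak h$, under $d_D$, and under brackets with $L$. Let $\mathfrak m$ consist of the derivations sending $W$ into $N$. They raise word length, and they send $L$ into $N$. Hence $[\mathfrak m,\,d_D+\mathfrak h]\subset\mathfrak m$.

If the linear part $f_1$ is invertible, there is a unique factorisation
\[
f=\exp(m)\,g,\qquad m\in\mathfrak m\text{ of degree }0,\qquad g(W')\subset L,
\]
with $g$ a map of graded algebras. Indeed $g_1=f_1$, and in word length $n$ the equation reads $f_n=g_n+m_nf_1+(\text{known terms})$. This determines $g_n$ and $m_n$, since $T=L\oplus N$.

We claim that $g$ commutes with the differentials. Put $c=gb'g^{-1}\in d_D+\mathfrak h$ and $z=[m,c]\in\mathfrak m$. Since $b=\exp(m)\,c\exp(-m)$, we have
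\[
b-c=z+\tfrac12[m,z]+\cdots.
\]
The left side lies in $\mathfrak h$. If $z\ne0$, its component of lowest word length would lie in $\mathfrak h\cap\mathfrak m=0$. So $z=0$ and $b=c$. We set $\rho(f)=g$. By uniqueness of the factorisation, $\rho$ is natural in $D$ and fixes $C_\infty$-morphisms.
\end{proof}

\subsection{$p$-complete coefficients}
Let $Y,Z$ have finite type, and put $R=Y\odot\ZZ^Z$, formed over $\ZZ$. We write $V/p$ for $V\otimes\FF$. The derived $p$-completion $\kk^\wedge_p$ is an $E_\infty$-algebra with homotopy in degrees $0$ and $1$.

\begin{proposition}\label{prop:padic}
Let $\Lambda=\kk^\wedge_p$, and let $\chi\colon R\to\Lambda$ be an $E_1$-map such that $\chi^\sharp$ induces an equivalence $\Lambda^Z\to\Lambda^Y$. Then $\chi$ is homotopic to an $E_\infty$-map.
\end{proposition}

\begin{proof}
Let $X_s$ be the tower (B), and let $Y^{(s)}$ be the finite skeleta of a CW model of $Y$. The spaces $W_s=\Map(Y^{(s)},X_s)$ are $p$-finite. By (B) and (C), the maps
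\begin{equation}\label{eq:tower}
R\longleftarrow\colim_s\bigl(Y^{(s)}\odot\ZZ^{X_s}\bigr)\longrightarrow\colim_s\ZZ^{W_s}
\end{equation}
are equivalences modulo $p$. So $R/p$ has no homotopy in positive degrees, and $\pi_0(R/p)=\colim\FF^{\pi_0W_s}$.

The map induced by $\chi$ on $\pi_0(R/p)$ is a compatible system of decompositions of $1$ into orthogonal idempotents of $\pi_0(\Lambda/p)$. Idempotents lift uniquely to $\Lambda=\lim_r\kk\otimes\ZZ/p^r$, so we get an $E_\infty$-map $\colim\ZZ^{\pi_0W_s}\to\Lambda$. Choose a point in each component of each $W_s$, and a path from its image in $W_{s-1}$ to the point chosen there. This is a section of the map of towers $W_s\to\pi_0W_s$, and it gives an $E_\infty$-map $\colim\ZZ^{W_s}\to\Lambda$. Since $\Lambda$ is $p$-complete, \eqref{eq:tower} turns this into an $E_\infty$-map $\psi\colon R\to\Lambda$.

By construction $\psi$ and $\chi$ agree on $\pi_0(R/p)$. As $\Lambda/p$ is connective, they are homotopic as $\FF$-linear maps $R/p\to\Lambda/p$. Hence $\psi^\sharp$ induces a map $\Lambda^Z\to\Lambda^Y$ that is an equivalence modulo $p$, and so an equivalence. We use it to identify $R\otimes\Lambda$ with $(Y\odot\ZZ^Y)\otimes\Lambda$. This reduces us to the case where $Z=Y$ and $\psi$ is adjoint to the identity. Now $\psi$ is defined over $\ZZ$, and $\chi$ still agrees with it on $\pi_0(R/p)$.

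Let $A$ be the localisation of $R/p$ at the idempotents that $\psi$ sends to $1$. Then $\pi_0A=\FF$, and $A$ has no homotopy in positive degrees. Modulo $p$, both $\chi$ and $\psi$ factor through $A$. Put $V=\Hom_{R\otimes\Lambda}(\Lambda_\chi,\Lambda_\psi)$. By (D) and Lemma~\ref{lem:unique}, the complex $V/p$ is connective and contains a class lifting the identity of $\Lambda/p$. Now $V$ is the limit of the tower $V/p^r$, whose successive fibres are $V/p$. So this class lifts to $\pi_0V$. The underlying element of $\pi_0\Lambda$ is congruent to $1$ modulo $p$, so it is a unit. Dividing by it gives an equivalence $\Lambda_\chi\simeq\Lambda_\psi$ that lifts $\id_\Lambda$. By (D), $\chi\simeq\psi$.
\end{proof}

\subsection{Arbitrary coefficients}

\begin{theorem}\label{thm:glue}
Let $Y,Z$ have finite type, and let $\kk$ be any commutative ring. If $\chi\colon Y\odot\kk^Z\to\kk$ is an $E_1$-map and $\chi^\sharp$ is an equivalence, then there is an $E_\infty$-equivalence $\kk^Z\to\kk^Y$ that agrees with $\chi^\sharp$ on $H^0$.
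\end{theorem}

\begin{proof}
We regard $\chi$ as an $E_1$-map $R\to\kk$ over $\ZZ$. Put $\hat\kk=\prod_p\kk^\wedge_p$, $K=\kk\otimes\QQ$ and $\hat K=\hat\kk\otimes\QQ$. The arithmetic square gives a homotopy pullback
\[
\kk^Y\simeq K^Y\times_{\hat K^Y}\hat\kk^Y.
\]
By Proposition~\ref{prop:padic}, the map $\ZZ^Z\to\hat\kk^Y$ induced by $\chi^\sharp$ is $E_1$-homotopic to an $E_\infty$-map $\hat f$. Apply Proposition~\ref{prop:rational} to $A=\QQ^Z$, $A'=\QQ^Y$ and $K\to\hat K$, and put $f_0=\rho(\chi^\sharp)\in\Iso_\infty(K)$. The image of $f_0$ in $\Iso_\infty(\hat K)$ is $\rho(\hat f)=\hat f$. So $f_0$ and $\hat f$ glue to an $E_\infty$-map $\ZZ^Z\to\kk^Y$.

Let $f\colon\kk^Z\to\kk^Y$ be its $\kk$-linear extension. After tensoring with $\QQ$ or with any $\FF$, it is linearly homotopic to $\chi^\sharp$. Hence $f$ is an equivalence. On $H^0$, both maps are determined by the images of the idempotents of the components of $Z$. These images agree over every residue field of $\kk$, so they are equal.
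\end{proof}

\section{Homotopy type and formality of cacti}\label{sec:main}

\subsection{The homotopy type}

\begin{theorem}\label{thm:main}
Let $Y,Z$ be pointed spaces of finite type, and let $\kk$ be any commutative ring. The dg operads $C_*(\BCact_Y;\kk)$ and $C_*(\BCact_Z;\kk)$ are weakly equivalent if and only if there is an equivalence of $E_\infty$-algebras $C^*(Z;\kk)\simeq C^*(Y;\kk)$ that commutes with the augmentations on $H^0$. For connected spaces the last condition is automatic.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:chains}, the two operads are equivalent to $\calB(M_Y)$ and $\calB(M_Z)$. Sufficiency is Proposition~\ref{prop:bridge}(a). Necessity follows from Proposition~\ref{prop:bridge}(b) and Theorem~\ref{thm:glue}.
\end{proof}

Mandell \cite{Ma06} proved that nilpotent spaces of finite type are weakly equivalent if and only if their integral cochains are equivalent as $E_\infty$-algebras. This gives the following.

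\begin{corollary}
Connected nilpotent pointed spaces $Y,Z$ of finite type are weakly equivalent if and only if $C_*(\BCact_Y;\ZZ)\simeq C_*(\BCact_Z;\ZZ)$ as dg operads.
\end{corollary}

\subsection{Formality}

\begin{theorem}\label{thm:formal}
Let $\kk$ be a field and $Y$ a pointed space.
\begin{enumerate}
\item[(a)] Suppose that $\kk$ has characteristic zero and $Y$ has finite type. Then $C_*(\BCact_Y;\kk)$ is formal if and only if $Y$ is formal over $\kk$, that is, $\kk^Y\simeq H^*(Y;\kk)$ as $E_\infty$-algebras.
\item[(b)] Suppose that $\kk$ has characteristic $p$. Then $C_*(\BCact_Y;\kk)$ is formal if and only if $H_n(Y;\FF)=0$ for all $n>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $H=H_*(Y;\kk)$. Formality of the operad means that $\calB(M_Y)\simeq\calB(M_H)$.

(a) If $Y$ is formal, we may choose the equivalence to be the identity on cohomology, and Proposition~\ref{prop:bridge}(a) applies. Conversely, if the operad is formal, Proposition~\ref{prop:bridge}(b) gives an $E_1$-equivalence $H^*(Y;\kk)\to\kk^Y$. Proposition~\ref{prop:rational}, with $A=H^*(Y;\QQ)$, $A'=\QQ^Y$ and $K=\kk$, turns it into an $E_\infty$-equivalence.

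(b) If $H=H_0$, then $M_Y\to M_{\pi_0Y}=M_H$ is a quasi-isomorphism, and Proposition~\ref{prop:free} applies. Conversely, suppose that the operad is formal and that $n>0$ is minimal with $H_n\ne0$. Proposition~\ref{prop:recover} gives a zigzag from $M_Y$ to $M_H$ that preserves the counit.

Let the cyclic group $G$ of order $p$ permute $S=\{1,\dots,p\}$. For each term $M$ of the zigzag, consider the composite
\begin{multline*}
\delta\colon H_*(G;\kk)\otimes H_*M(1)\longrightarrow H_*(G;M(\{0\}\sqcup S))\\
\cong H_*M(1)\otimes H_*(G;M(S))\longrightarrow H_*(G;M(S)).
\end{multline*}
The first map is the action of the $G$-invariant $\Perm$-operation with root $0$. The isomorphism comes from the product of $M$, and the last map is the counit. These maps are compatible with the zigzag.

For $M_H$, the map $\delta$ is induced by the iterated coproduct $H\to H^{\otimes p}$. By minimality of $n$, the degree $n$ part of $H^{\otimes p}$ is a free $\kk G$-module. So $\delta$ vanishes on $H_j(G;\kk)\otimes H_n$ for all $j>0$.

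For $M_Y$, the map $\delta$ is induced by the diagonal $BG\times Y\to EG\times_GY^p$. Take a non-zero class $x\in H^n(Y;\FF)$, and pull back its external Steenrod power along this diagonal. The component of the result in $H^{(p-1)n}(BG)\otimes H^n(Y)$ is a generator tensored with $x$. This is the identity $P^0=\id$, or $Sq^0=\id$ when $p=2$ \cite[Chapter~VII]{SE}. Hence $\delta$ is non-zero on $H_{(p-1)n}(G;\kk)\otimes H_n$, a contradiction.
\end{proof}

The operad $\BCact_H$ is Koszul \cite[Theorem~6.9]{DG}, so it is resolved by the cobar construction of its Koszul dual cooperad. Theorem~\ref{thm:formal} says exactly when that quadratic resolution is also a model of the chain operad.

\begin{example}
The operad $\BCact_{S^1}$, like the little $2$-discs, is formal over $\QQ$ and over no field of positive characteristic. The Heisenberg nilmanifold and $(S^1\times S^2)\#(S^1\times S^2)$ give isomorphic rational homology operads, but only the second gives a formal operad. The spaces $\Sigma\mathbb{CP}^2$ and $S^3\vee S^5$ give isomorphic homology operads over every field. Their chain operads are equivalent over $\ZZ[1/2]$, but not over $\mathbb{F}_2$, where $Sq^2$ distinguishes the cochains.
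\end{example}

\begin{remark}
Theorem~\ref{thm:main} concerns the existence of equivalences, and we make no claim about the mapping spaces between the operads. Finite type is used to pass between chains and cochains and to apply (B) and (C). We have not proved an analogue for arbitrary spaces, which would have to be phrased with $E_\infty$-coalgebras.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{CPRW} R.~Campos, D.~Petersen, D.~Robert-Nicoud and F.~Wierstra, \emph{Lie, associative and commutative quasi-isomorphism}, arXiv:1904.03585.

\bibitem{CH} J.~Cirici and G.~Horel, \emph{\'Etale cohomology, purity and formality with torsion coefficients}, arXiv:1806.03006.

\bibitem{DF} V.~Dotsenko and L.~Foissy, \emph{Enriched pre-Lie operads and freeness theorems}, arXiv:2002.10536.

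\bibitem{DG} V.~Dotsenko and J.~Griffin, \emph{Cacti and filtered distributive laws}, arXiv:1109.5345. We use the numbering of the arXiv version.

\bibitem{Dw} W.~G. Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology 13 (1974).

\bibitem{Gr} J.~Griffin, \emph{Diagonal complexes and the integral homology of the automorphism group of a free product}, Proc. London Math. Soc. 106 (2013).

\bibitem{Hi97} V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra 25 (1997); erratum, arXiv:math/0309453.

\bibitem{Hi15} V.~Hinich, \emph{Rectification of algebras and modules}, Doc. Math. 20 (2015); arXiv:1311.4130.

\bibitem{Ko} M.~Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. 48 (1999).

\bibitem{La} J.~Lambek, \emph{A fixpoint theorem for complete categories}, Math. Z. 103 (1968).

\bibitem{LV} J.-L. Loday and B.~Vallette, \emph{Algebraic operads}, Springer, 2012.

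\bibitem{DAG} J.~Lurie, \emph{Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory}, 2011.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Ma01} M.~A. Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology 40 (2001), 43--94.

\bibitem{Ma06} M.~A. Mandell, \emph{Cochains and homotopy type}, Publ. Math. IH\'ES 103 (2006); arXiv:math/0311016.

\bibitem{Me} M.~A. M\'endez, \emph{Koszul duality for monoids and the operad of enriched rooted trees}, arXiv:0812.4831.

\bibitem{Sa} B.~Saleh, \emph{Noncommutative formality implies commutative and Lie formality}, Algebr. Geom. Topol. 17 (2017).

\bibitem{Salv} P.~Salvatore, \emph{Planar non-formality of the little discs operad in characteristic two}, arXiv:1807.11671.

\bibitem{SE} N.~E. Steenrod and D.~B.~A. Epstein, \emph{Cohomology operations}, Ann. of Math. Studies 50, Princeton, 1962.

\bibitem{Ta} D.~Tamarkin, \emph{Formality of chain operad of little discs}, Lett. Math. Phys. 66 (2003).

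\end{thebibliography}

\end{document}
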